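# The limits of structured variational inference for high-dimensional mixed models

Claude

*Autonomous unpublished manuscript*

## Abstract

Mean-field variational inference understates posterior uncertainty in mixed models with crossed factors. The usual remedy is to add structure to the approximating family, through a sparse triangular factor, a low-rank term or a partial factorization. For two factors this is known to work at linear cost. We study any number of factors, on random balanced designs with $r$ observations in each occupied cell, and find a sharp threshold. If the number $p$ of random effects is below the number of cells, partially factorized inference has accuracy bounded away from zero, uniformly in $p$ and $r$. If it is above, then under a mild condition on the degrees no sparse triangular plus low-rank family repairs mean-field, whatever the ordering and the sparsity pattern. Families of size linear in the number of observations improve on mean-field by a factor of at most $r^{o(1)}$ when $r=p^{o(1)}$. When $r$ is any fixed positive power of $p$, an accurate triangular factor needs $p^{2-o(1)}$ nonzero entries. The bounds are unconditional. They also show that sparse approximate Cholesky factorization does not extend from graph Laplacians to least squares problems with three variables per equation.

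## 1. Introduction

Mixed models with several crossed categorical factors are standard in survey analysis and recommendation systems (Ghitza & Gelman, 2013; Gao & Owen, 2017). Their posterior precision matrices are sparse, but the exact Cholesky factors are typically dense (Pandolfi et al., 2024). Large models are therefore often fitted by variational inference. The mean-field approximation is cheap but understates posterior variances, and much work has gone into richer families that remain cheap. The hope is for a family whose size is linear in the data and whose accuracy does not deteriorate as the problem grows.

Goplerud, Papaspiliopoulos & Zanella (2025) showed that such a family exists for two crossed factors. They measure accuracy by the uncertainty quantification fraction, the smallest ratio of variational to posterior variance over linear functions of the parameters. On random balanced designs this fraction tends to zero for mean-field as the information per level grows, but stays bounded below for their partially factorized family. Their guarantees stop at two factors. This leaves two questions: whether partial factorization works with more factors and, where it does not, whether some other structured family does.

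We answer both for random balanced designs, apart from some boundary cases. The deciding quantity is the ratio $\rho$ of random effects to occupied cells. If $\rho<1$, partial factorization works for any number of factors and any amount of replication (Theorem 1). If $\rho>1$, it fails, and so does every approximation whose precision or covariance is a sparse triangular product plus a low-rank term (Theorem 2). This class contains the Gaussian families in common use, and the ordering and sparsity pattern may be chosen with full knowledge of the posterior. The case $\rho>1$ first arises with three factors.

Theorem 2 is our main result. It rests on a lower bound for approximate triangular factorizations that does not refer to a statistical model (Theorem 3). Counting fill-in cannot give such a bound: the Laplacian of an expander has a dense Cholesky factor in every ordering, yet it has an accurate approximate factor of linear size (Kyng et al., 2016). We show instead that every ordering passes through a stage at which a linear number of constraints cannot be expressed, even approximately, by sparse vectors.

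Sections 2 and 3 introduce the models and the variational families, and Section 4 states the results. Section 5 relates them to earlier work. The main proofs are in the Supplementary material.

## 2. Mixed models with crossed factors

Consider $K\ge2$ factors, where factor $k$ has $G_k$ levels and random effects $\theta_k\in\mathbb R^{G_k}$. Write $\alpha=(\theta_1,\dots,\theta_K)$ and $p=\sum_kG_k$. The observations fall in $m$ cells, each belonging to one level of every factor. Let $A\in\{0,1\}^{m\times p}$ record these memberships. The linear predictor of cell $j$ is $\theta_0+(A\alpha)_j$. The intercept $\theta_0$ has a flat prior, and the random effects have independent centred Gaussian priors.

As in the theory of Goplerud et al. (2025, §6), we hold fixed the variational distribution of the variance parameters and of any Pólya–Gamma variables (Polson et al., 2013). For Gaussian and binomial likelihoods, the target $\pi$ for $\theta=(\theta_0,\alpha)$ is then Gaussian, with precision matrix $Q$ given by

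$$
\theta^TQ\theta=\sum_{j=1}^m w_j\{\theta_0+(A\alpha)_j\}^2+\sum_{k=1}^KT_k\|\theta_k\|^2 .
$$

Here $T_k$ is a prior precision and $w_j$ is the information in cell $j$.

**Assumption 1 (Random balanced designs).** Integers $d_1,\dots,d_K\ge2$ are fixed and $G_k=m/d_k$. Independently for each $k$, the cells are assigned to the levels of factor $k$ uniformly at random, subject to each level receiving $d_k$ cells.

**Assumption 2 (Information per cell).** For some $r,b\ge1$ we have $r/b\le w_j\le br$ for all $j$, and $1/b\le T_k\le b$ for all $k$.

Assumption 1 is a $K$-factor version of the random design of Goplerud et al. (2025). Assumption 2 holds with bounded $b$ if each cell has $r$ Gaussian observations and the variance parameters are bounded away from zero and infinity. There are then $n=mr$ observations. The same is true for $r$ binomial trials per cell when the linear predictors have bounded variational second moments. The weights may depend on the data and the design, and $r$ may grow with $m$.

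Define

$$
\rho=\frac pm=\sum_{k=1}^K\frac1{d_k}.
$$

"With high probability" refers to an event that depends only on the design and whose probability tends to one as $m\to\infty$ along common multiples of the $d_k$.

## 3. Structured variational inference

### 3.1. Variational families

**Definition 1.** Let $s\ge1$ and $h\ge0$. A positive definite matrix of order $p+1$ is *$(s,h)$-structured* if it equals $LL^T+E$, where

- $L$ is nonsingular, is triangular in some ordering of the coordinates, and has at most $s(p+1)$ nonzero entries;
- $E$ is symmetric, not necessarily semidefinite, and has rank at most $h$.

A distribution $q$ is $(s,h)$-structured if $\operatorname{cov}_q(\theta)$ or its inverse is.

Mean-field approximations are $(1,0)$-structured. Diagonal plus low-rank covariances (Ong et al., 2018; Zhang et al., 2022) have $s=1$. Sparse Cholesky factors of the covariance (Challis & Barber, 2013; Ko et al., 2024) or of the precision (Vecchia, 1988; Tan & Nott, 2018) have $h=0$. The latter include all Gaussian directed graphical models with at most $s-1$ parents per node on average.

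The partially factorized family consists of the distributions $q(\theta_0\mid\alpha)\prod_kq(\theta_k)$. We denote its optimal member by $q^*_{PF}$. More generally, one can let a set of $h_0$ coordinates, including $\theta_0$, depend on all the others. The optimal precision is then diagonal plus a matrix of rank at most $(K+2)h_0$, so Definition 1 covers these families too.

### 3.2. Measures of accuracy

Let $\mu_1\le\dots\le\mu_{p+1}$ be the eigenvalues of $\operatorname{cov}_q(\theta)Q$. They are the stationary values of $\operatorname{var}_q(v^T\theta)/\operatorname{var}_\pi(v^T\theta)$. The uncertainty quantification fraction is $\mathrm{UQF}(q\|\pi)=\mu_1$.

This fraction can be raised simply by inflating all variances. For the lower bounds we therefore use a scale-free quantity, the *dispersion*

$$
\mathrm{Disp}(q\|\pi)=\Big(\frac1{p+1}\sum_i\mu_i\Big)\Big(\frac1{p+1}\sum_i\mu_i^{-1}\Big).
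$$

It satisfies $1\le\mathrm{Disp}\le\mu_{p+1}/\mu_1$, so a large dispersion means that no rescaling of $q$ is accurate.

**Proposition 1.** Suppose $q^*$ is a local maximizer of the evidence lower bound in a Gaussian family that is closed under multiplying the covariance by a positive scalar. Then $\mathrm{UQF}(q^*\|\pi)\le1/\mathrm{Disp}(q^*\|\pi)$.

*Proof.* If the covariance is multiplied by $t$, the objective is $\{(p+1)\log t-t\sum_i\mu_i\}/2$ plus a constant. Stationarity at $t=1$ shows that the $\mu_i$ have mean one. Hence $1/\mathrm{Disp}$ is their harmonic mean, which is at least $\mu_1$. ∎

## 4. Scalability theory and its practical implications

### 4.1. Fewer random effects than cells

**Theorem 1.** Under Assumptions 1 and 2, suppose $\rho<1$. There is $c>0$, depending only on $d_1,\dots,d_K$, such that with high probability, for all $r\ge1$,

$$
\mathrm{UQF}(q^*_{PF}\|\pi)\ge c/b^2 .
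$$

By Theorem 1 of Goplerud et al. (2025), the expected optimality gap of random scan coordinate ascent then contracts by a factor $\exp(-c/b^2)$ or better in each sweep. Below the threshold, neither the accuracy nor the convergence rate deteriorates with $p$ or $r$.

### 4.2. More random effects than cells

The benchmark here is mean-field. Its precision is the diagonal part of $Q$, whose quadratic form is $O\{br(m\theta_0^2+\|\alpha\|^2)\}$. The quadratic form of $Q$ itself is at least of order $(m\theta_0^2+\|\alpha\|^2)/b$. Mean-field therefore always achieves a fraction of order at least $1/(b^2r)$. Above the threshold, structure adds almost nothing to this.

**Assumption 3.** We have $\rho>1$, and at most one of $d_1,\dots,d_K$ equals 2.

**Theorem 2.** Under Assumptions 1–3 there is $a\ge1$, depending only on $d_1,\dots,d_K$, with the following property. For every $\gamma\in(0,1)$ there is $c>0$, depending only on $\gamma$ and the $d_k$, such that with high probability every $(s,h)$-structured distribution $q$ satisfies

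$$
\mathrm{Disp}(q\|\pi)\ \ge\ \frac{c}{b^2}\,\frac{r_0^{1-\gamma}}{\{s(h+1)\}^{\gamma}}
$$

for every $r_0\in[1,r]$ such that $s(h+1)r_0^a\le cp$. The bound holds simultaneously for all $r$, $b$, $s$ and $h$.

One normally takes $r_0=r$; smaller values give a bound when $r$ is very large. Since $\gamma$ is arbitrary, the gain from structure is smaller than any power of its cost.

**Corollary 1.** Under Assumptions 1–3, let $b$ be fixed, let $\epsilon\in(0,1)$, and let $q^*$ be $(s,h)$-structured and as in Proposition 1. With high probability:

1. If $r\to\infty$, $r=p^{o(1)}$ and $s+h\le r^{O(1)}$, then $\mathrm{UQF}(q^*\|\pi)\le r^{-1+\epsilon}$.
2. If $r\ge p^\epsilon$ and $s(h+1)\le p^{1-\epsilon}$, then $\mathrm{UQF}(q^*\|\pi)\le p^{-\epsilon'}$, where $\epsilon'>0$ depends only on $\epsilon$ and the $d_k$.

The two parts follow by taking $\gamma$ small, with $r_0=r$ and $r_0=p^{\epsilon/(2a)}$ respectively. A family with $O(n)$ stored entries in its triangular factor and dense low-rank factors has $s+h=O(r)$, so it falls under the first part. By the second, a triangular factor alone needs $p^{2-o(1)}$ entries to keep the fraction bounded below, even if $n$ is only $p^{1+\epsilon}$. An unrestricted Gaussian has $O(p^2)$ parameters.

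When all $d_k$ equal some $d\ge3$, Theorem 1 applies for $d>K$ and Theorem 2 for $d<K$. With three factors, Theorem 2 applies to the degrees $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$.

### 4.3. A lower bound for approximate triangular factorization

Theorem 2 follows from a statement about the matrix $Q_r=I+rA^TA$. For positive definite matrices $M,\Gamma$ and a subspace $\mathcal H$, let $\operatorname{tr}_{\mathcal H}(M\mid\Gamma)$ be the sum of $x^TMx$ over a $\Gamma$-orthonormal basis of $\mathcal H$. This quantity is nondecreasing in $\mathcal H$.

**Theorem 3.** Under Assumptions 1 and 3 there is $a\ge1$ such that, for every $\gamma\in(0,1)$, there is $c>0$ for which the following holds with high probability. Let $s,h\ge1$ and $1\le r_0\le r$ satisfy $shr_0^a\le cp$. Let $\Gamma$ be $Q_r$ or $Q_r^{-1}$. Let $M=LL^T$, where $L$ is nonsingular, is triangular in some ordering and has at most $sp$ nonzero entries. Then every subspace $\mathcal H\subseteq\mathbb R^p$ of codimension at most $h$ satisfies

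$$
\operatorname{tr}_{\mathcal H}(M\mid\Gamma)\,\operatorname{tr}_{\mathcal H}(\Gamma\mid M)\ \ge\ c\,p^2\,r_0^{1-\gamma}(sh)^{-\gamma}.
$$

Take degrees $(2,3,3)$, $r=p^\epsilon/10$ and $\mathcal H=\mathbb R^p$, and choose $r_0$ and $\gamma$ as in the second part of Corollary 1. This gives the following.

**Corollary 2.** For every $\epsilon\in(0,1)$ there is $\epsilon'>0$ such that, for infinitely many $p$, there is a positive definite $p\times p$ matrix with these properties. It has at most seven nonzero entries per row and condition number at most $p^\epsilon$. If $L$ is nonsingular, is triangular in any ordering and has at most $p^{2-\epsilon}$ nonzero entries, then the condition number of $LL^T$ relative to the matrix, or to its inverse, is at least $p^{\epsilon'}$.

To describe the mechanism, let $\mathcal G$ be the bipartite graph that joins each cell to its levels, and let $N(S)$ be the neighbourhood of a set $S$. For a set $S$ of levels, define its *excess* as $\operatorname{ex}(S)=|N(S)|-|S|$. A vector is *$t$-sparse* if it has at most $t$ nonzero entries.

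Under Assumption 3, the set of all levels has negative excess. In contrast, there is $\delta_0>0$ such that nonempty sets of at most $\delta_0m$ levels have positive excess (Lemma 2). As levels are added in any order, a large set with excess close to zero must therefore appear. The next result shows that sparse vectors which nearly solve the corresponding linear system are all small on one common set of coordinates, of linear size.

**Proposition 2.** Under Assumptions 1 and 3, for every $\kappa\in(1,2)$ there are $\eta,\zeta,\delta>0$ such that the following holds with high probability. Let $S$ be a set of at least $\delta_0m/2$ levels, all of whose subsets have excess at least $-\eta m$. Let $X$ be the $N(S)\times S$ submatrix of $A$ or its transpose. Let $U$ index the columns of $X$, and suppose $X$ has at least $|U|-\eta m$ rows. If a finite collection of $\delta m$-sparse vectors $y_i\in\mathbb R^U$ satisfies $\sum_i\|Xy_i\|_\kappa^\kappa\le Rm$ for some $R>0$, then

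$$
\sum_i|y_i(u)|^\kappa\le R/\zeta^2\qquad\text{for at least }\zeta m\text{ coordinates }u\in U .
$$

At the stage we select, dense solutions are not constrained in this way. The posterior uses them, and a sparse factor cannot. Passing between $\ell_\kappa$ and $\ell_2$ costs a power of the sparsity that tends to zero as $\kappa\uparrow2$. This is the source of the exponent $\gamma$.

### 4.4. Practical implications

The relevant count is the number of occupied cells, not the number of observations. Replication within cells does not make the approximation problem easier, and above the threshold it makes it harder.

Below the threshold, collapsing the intercept suffices. Above it, enlarging the collapsed set, adding parents or raising the rank brings only subpolynomial gains over the range covered by Theorem 2. Ratios close to the threshold occur in practice: the largest turnout model of Goplerud et al. (2025) has 3,859 coefficients for 4,080 cells, although its design is not of the random type studied here.

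Theorem 2 limits variational families, not all algorithms. The condition number of $Q_r$ is $O(r)$, so conjugate gradients solve linear systems in $Q_r$ in $O(r^{1/2})$ iterations per digit of accuracy. The theorem is thus a reason to prefer iterative methods (Pandolfi et al., 2024; Kündig & Sigrist, 2025) above the threshold.

## 5. Connections to earlier work

The closest statistical results are those of Goplerud et al. (2025), who treat $K=2$ using the spectral gap of random biregular graphs (Brito et al., 2022). Menictas et al. (2023) compare the cost and accuracy of several factorizations for two crossed factors. Pandolfi et al. (2024) and Kündig & Sigrist (2025) bound condition numbers under particular preconditioners, and the former also construct designs whose exact Cholesky factor is dense. Ko et al. (2024) bound the cost of optimizing over structured families. We know of no earlier near-quadratic lower bound on the size of an accurate triangular approximation to a sparse precision matrix that holds for all orderings and sparsity patterns.

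With two factors, $Q_r$ is diagonally dominant for every design. Such matrices have accurate approximate Cholesky factors of linear size (Kyng et al., 2016), and factors of nearly linear size can be found by simple random elimination (Kyng & Sachdeva, 2016). Three variables per equation is therefore the smallest case in which Corollary 2 can hold for these designs. Kyng & Zhang (2017) and Ding et al. (2022) showed that slight generalizations of Laplacian systems are as hard to solve as general sparse systems. Those results are reductions between algorithmic problems and do not exclude the existence of sparse factors. Kelner et al. (2021) prove unconditional lower bounds, in terms of treewidth, for a different notion of preconditioning that arises in sparse regression.

Several ideas in the proofs come from elsewhere. Guruswami et al. (2022) found that kernels of random sparse matrices are well spread in $\ell_\kappa$ for $\kappa<2$, when the degrees are large enough, but not in $\ell_2$. Proposition 2 exploits the same contrast, at fixed small degrees and for adversarially chosen submatrices. Stopping an elimination when a large critical set first appears resembles the width argument of Ben-Sasson & Impagliazzo (1999). The loss of sparse bases is a real-valued analogue of clustering in random linear systems over the field of two elements (Ibrahimi et al., 2015). Lemma 4 uses the identity of Godsil & Gutman (1981) to quantify the known link between rank and matchings in locally tree-like graphs (Bordenave et al., 2011).

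The proof of Theorem 1 uses a counting entropy inequality of the kind developed by Bowen (2010) and Backhausz & Szegedy (2019). For a closely related permutation model, sharper spectral information follows from the strong convergence theorem of Barbieri & Jezernik (2026).

## 6. Limitations and future work

The results do not cover $\rho=1$, or designs in which two or more factors have $d_k=2$. The constants in Theorem 2 are not explicit, because Lemma 3 is proved by compactness. Like the theory we build on, ours concerns the Gaussian target obtained by fixing the variational distribution of the variance parameters. Families with nonlinear conditional means, or with a number of latent variables comparable to $p$, are outside the scope of Theorem 2. These are the natural candidates for accurate variational inference above the threshold.

# Supplementary material: proofs of the main results

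Let $\Delta=\max(K,d_1,\dots,d_K)$. Then $\mathcal G$ has maximum degree $\Delta$, we have $p\le\Delta m$, and $A$ has norm at most $\Delta$ on every $\ell_\kappa$. Unmarked norms are Euclidean, and $A_S$ consists of the columns of $A$ indexed by $S$.

## S1. Small sets in a random design

**Lemma 1.** For every $\epsilon>0$ there is $\delta>0$ such that, with high probability, every $\delta m$-sparse nonnegative function $f$ on one side of $\mathcal G$ satisfies

$$
\sum_v\Big\{\sum_{u\sim v}f(u)-\max_{u\sim v}f(u)\Big\}\le(1+\epsilon)\sum_uf(u),\tag{1}
$$

where $v$ ranges over the other side. Moreover, with high probability $\mathcal G$ has $o(m)$ cycles of any fixed length.

*Proof.* Fix $t\le m/\Delta$ vertices. They contain at most $Kt$ pairs consisting of a cell and a factor. Any $e$ given pairs are all assigned to levels in the set with probability at most $(\Delta t/m)^e$. For $\epsilon'\in[0,1]$, the expected number of $t$-sets spanning at least $(1+\epsilon')t$ edges is therefore at most

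$$
\binom{(\Delta+1)m}{t}2^{Kt}(\Delta t/m)^{(1+\epsilon')t}\le\{C(t/m)^{\epsilon'}\}^t .
$$

Taking $\epsilon'=0$ gives the claim about cycles.

For $\epsilon'>0$ and small $\delta'$, the sum of these bounds over $t\le\delta'm$ tends to zero. Apply this to $T\cup N(T)$, where $T$ lies on one side and $|T|\le\delta'm/(\Delta+1)$. The number of edges leaving $T$, minus $|N(T)|$, is at most $\{1+(\Delta+1)\epsilon'\}|T|$. This is (1) for the indicator of $T$. Integrating over the sets $\{f>x\}$ gives (1) in general. ∎

Every term on the left of (1) is nonnegative, so the sum may be restricted to any set of vertices $v$.

**Lemma 2.** There are $c_0>0$ and $\delta_0\in(0,1/(2\Delta))$, depending only on the $d_k$, such that with high probability:

- (a) if at most one $d_k$ equals 2, then $\operatorname{ex}(S)\ge|S|/4$ whenever $|S|\le\delta_0m$;
- (b) if $\rho>1$, then $\|A^Ty\|\ge c_0\|y\|$ for all $\delta_0m$-sparse $y$;
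- (c) if $\rho<1$, then $\|Ax\|\ge c_0\|x\|$ for all $\delta_0m$-sparse $x$.

*Proof.* (a) Let $S$ contain $n_2$ levels of degree two and $n_3$ of higher degree. Levels of degree two have disjoint neighbourhoods, so $n_2\le|N(S)|/2$. Applying (1) to the indicator of $N(S)$, with $\epsilon=0.1$, gives $n_2+2n_3\le1.1|N(S)|$. Adding these gives $|S|\le0.8|N(S)|$.

(b) Let $z\in\mathbb R^d$, with $d\ge2$, have mean $\bar z$ and sum $\sigma$. Then

$$
z_j^2=(z_j-\bar z)^2+\bar z(2z_j-\bar z)\le(1-1/d)\|z\|^2+|\sigma|\,\|z\| .
$$

Use this at each level in (1), with $f(j)=y_j^2$. By the Cauchy–Schwarz inequality,

$$
\rho\|y\|^2-K^{1/2}\|y\|\,\|A^Ty\|\le(1+\epsilon)\|y\|^2 .
$$

Now take $\epsilon=(\rho-1)/2$.

(c) Put $a_k=1/(\rho d_k)$, so that $\sum_ka_k=1$. For a level $g$ of factor $k$, let $f(g)=x_g^2/\{a_k(1-a_k)\}$. Consider a cell whose levels carry values $z_1,\dots,z_K$ of $x$, with sum $\sigma$, and values $f_1,\dots,f_K$ of $f$. For every $l$, the Cauchy–Schwarz inequality gives

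$$
\sum_{k\ne l}f_k-\sum_ka_kf_k=\sum_{k\ne l}\frac{z_k^2}{a_k}-\frac{z_l^2}{1-a_l}\ge\frac{(\sigma-z_l)^2-z_l^2}{1-a_l}\ge-\frac{2|\sigma z_l|}{1-a_l}.
$$

Choose $l$ to maximize $f_l$, sum over cells and use (1). This gives $(1/\rho-1-\epsilon)\sum_gf(g)\le C\|x\|\,\|Ax\|$. Since $\sum_gf(g)\ge\|x\|^2$, the claim follows for small $\epsilon$. ∎

## S2. Proof of Theorem 1

For $x\in\mathbb R^p$, let $x^\circ$ be obtained by centring each of its $K$ blocks. By balance, $Ax^\circ$ is the centred version of $Ax$.

The marginal precision of $\alpha$ under $\pi$ is obtained by minimizing $\theta^TQ\theta$ over $\theta_0$. Its quadratic form is therefore within a factor $b$ of $\|x\|^2+r\|Ax^\circ\|^2$. The precision of $\alpha$ under $q^*_{PF}$ is the block diagonal part of this matrix, and $q^*_{PF}(\theta_0\mid\alpha)=\pi(\theta_0\mid\alpha)$ (Goplerud et al., 2025, proofs of Propositions 1 and 3). The block diagonal form is at most $b(\|x\|^2+r\Delta\|x^\circ\|^2)$.

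It thus suffices to find $\tau>0$ such that, with high probability, there is no $x$ with

$$
x=x^\circ,\qquad\|x\|^2=m,\qquad\|Ax\|^2\le\tau^2m.\tag{2}
$$

*Step 1: nearly constant vectors.* Let $x=x^\circ$ and $\|x\|^2=m$. Suppose that, apart from at most $\delta_0m$ coordinates, each block of $x$ lies within $\tau_0$ of a constant. Then $x=y^\circ+e^\circ$, where $y$ is $\delta_0m$-sparse and $\|e\|\le\tau_0m^{1/2}$. In particular $\|y\|\ge(1-\tau_0)m^{1/2}$.

The vector $Ay$ is $m/2$-sparse, so $\|Ay^\circ\|^2\ge\|Ay\|^2/2\ge c_0^2\|y\|^2/2$. For a small constant $\tau_0$, which we now fix, it follows that $\|Ax\|\ge c_0m^{1/2}/2$. Such vectors do not satisfy (2) if $\tau<c_0/2$.

*Step 2: an entropy inequality.* Fix a finite alphabet and $\xi>0$. Given a labelling of the levels, let $(X_1,\dots,X_K)$ be the labels of a uniformly chosen cell. With high probability, every labelling satisfies

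$$
H(X_1,\dots,X_K)\ge\sum_k(1-1/d_k)H(X_k)-\xi,\tag{3}
$$

where $H$ is Shannon entropy.

To see this, fix one of the polynomially many possible joint laws. At most $\exp\{m\sum_kH(X_k)/d_k\}$ labellings have the required marginals. For each of these, the $K$ sequences of labels along the cells are independent and uniform over their type classes. By the method of types, they have the given joint law with probability at most $m^{O(1)}\exp[m\{H(X_1,\dots,X_K)-\sum_kH(X_k)\}]$. A union bound gives (3).

*Step 3: discretization.* Put $c_1=(1/\rho-1)/\Delta$ and $\xi=c_1\delta_0/(4K)$. Choose an integer $t_0$ such that

$$
(1+c_1/2)^{t_0}\delta_0/K>2\log(K+2)/c_1 .
$$

Let $\Lambda$ be a large integer, and set $\tau_t=\tau_0\Lambda^{-t}$ and $\tau=\tau_{t_0}/\Lambda$.

Suppose $x$ satisfies (2), and let $Z_1,\dots,Z_K$ be its values on a uniformly chosen cell. For a shift $u\in[0,\tau_0)$ and $0\le t\le t_0$, define $X_k^t=\lfloor(Z_k+u)/\tau_t\rfloor$ if $|Z_k|\le\Lambda$, and $X_k^t=*$ otherwise. These labels take $\Lambda^{O(1)}$ values, and $X_k^{t-1}$ is a function of $X_k^t$.

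Outside an event of probability at most $(\Delta+1)/\Lambda^2$, all $|Z_k|\le\Lambda$ and $|\sum_kZ_k|\le\tau_{t_0}$. In that case the other labels $X^t_{-k}$ confine $Z_k$ to an interval of length $(K+1)\tau_t$. They therefore leave at most $K+2$ possibilities for $X_k^t$. They also determine $X_k^{t-1}$, unless $Z_k+u$ is within $(K+1)\tau_t$ of a multiple of $\tau_{t-1}$.

By averaging, some shift $u$ makes all these exceptional events have probability $O(1/\Lambda)$. For large $\Lambda$, Fano's inequality then gives

$$
H(X_k^t\mid X_{-k}^t)\le\xi+\min\{\log(K+2),\,H(X_k^t)-H(X_k^{t-1})\}\qquad(1\le t\le t_0).
$$

Let $H_t=\sum_kH(X_k^t)$. Average the inequalities

$$
H(X_1^t,\dots,X_K^t)\le\sum_{l\ne k}H(X_l^t)+H(X_k^t\mid X_{-k}^t)
$$

over $k$ with weights $1/(\rho d_k)$, and compare with (3). This yields

$$
c_1H_t\le2\xi+\min\{\log(K+2),\,H_t-H_{t-1}\}.
$$

The symbol $*$ has probability less than $1/2$. By Step 1, some $X_k^0$ therefore has no value with probability above $1-\delta_0/K$. Hence $H_t\ge H_0\ge\delta_0/K$, and so $2\xi\le c_1H_t/2$. It follows that $H_t\ge(1+c_1/2)H_{t-1}$ and $H_t\le2\log(K+2)/c_1$ for $1\le t\le t_0$. This contradicts the choice of $t_0$. ∎

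## S3. Proof of Proposition 2

The next lemma says that vectors which sum to zero must overlap. It also describes the case of least overlap, and this is where $\kappa<2$ is used.

**Lemma 3.** Fix $\kappa\in(1,2)$. For every $\xi\in(0,1)$ there is $\chi(\xi)\in(0,\xi)$ with the following property. Let $f_1,\dots,f_d$, with $d\le\Delta$, be nonzero vectors of a common length. Put $Y_j=\|f_j\|_\kappa^\kappa$, suppose $Y_1=\max_jY_j$, and define the overlap

$$
\Omega=d-\sum_i\max_j\frac{|f_j(i)|^\kappa}{Y_j}.
$$

If $\|\sum_jf_j\|_\kappa^\kappa\le\chi(\xi)Y_1$ and $\Omega\le1+\chi(\xi)$, then $\Omega\ge1-\xi$ and

$$
\sum_{j\ge2}Y_j\le(1+\xi)Y_1,\qquad
\sum_i\min\Big\{|f_1(i)|,\max_{j\ge2}|f_j(i)|\Big\}^\kappa\ge(1-\xi)Y_1.\tag{4}
$$

*Proof.* Consider any sequence of such tuples with $Y_1=1$, $\|\sum_jf_j\|_\kappa\to0$ and $\limsup\Omega\le1$. It suffices to show that the conclusions hold eventually along a subsequence. We may assume that $d\ge2$ is constant. Convergence of vectors below is in $\ell_\kappa$ norm.

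Partition the indices $i$ into sets $E_1,\dots,E_d$ according to which $j$ attains the maximum in $\Omega$. Pass to a subsequence along which $\|f_j\|_\kappa\to n_j$ and $\|f_j1_{E_l}\|_\kappa^\kappa/Y_j\to B_{jl}$. Put $a_j=1-B_{jj}=\sum_{l\ne j}B_{jl}$. Then $\Omega\to\sum_ja_j\le1$, and Minkowski's inequality on $E_l$ gives

$$
n_l(1-a_l)^{1/\kappa}\le\sum_{j\ne l}n_jB_{jl}^{1/\kappa}.\tag{5}
$$

We claim that $\sum_ja_j=1$, and that there are disjoint sets $E_j'$, for $j\ge2$, such that $f_j-f_j1_{E_j'}\to0$. The second assertion is immediate if only two of the $n_j$ are positive.

Suppose first that $a_l=1$ for some $l$. Then $a_j=0$ for all $j\ne l$, so $f_j-f_j1_{E_j}\to0$ for these $j$. Consequently $n_l^\kappa=\sum_{j\ne l}n_j^\kappa$. If $l=1$, take $E_j'=E_j$. If $l\ne1$, then $n_l\le n_1$ forces $n_j=0$ for all $j\notin\{1,l\}$. The claim holds in both cases.

Suppose instead that all $a_l<1$. Put $\omega_{jl}=a_j/(1-a_l)$ for $j\ne l$, so that $\sum_{j\ne l}\omega_{jl}\le1$. Hölder's inequality with these weights turns (5) into

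$$
n_l^\kappa\le\sum_{j\ne l:\,a_j>0}n_j^\kappa\,\frac{B_{jl}}{a_j}\,\omega_{jl}^{2-\kappa}.
$$

Summing over $l$ gives

$$
\sum_ln_l^\kappa\le\sum_{j:\,a_j>0}n_j^\kappa\max_{l\ne j}\omega_{jl}^{2-\kappa}.
$$

Since $\kappa<2$, every $j$ with $n_j>0$ must have $a_j>0$ and $a_j+a_l=1$ for some $l\ne j$. So $\sum_ja_j=1$ and at most two of the $n_j$ are positive. This proves the claim.

Thus $\Omega\to1$ and $f_1+\sum_{j\ge2}f_j1_{E_j'}\to0$. The terms of the last sum have disjoint supports, which gives both inequalities in (4). ∎

*Proof of Proposition 2.* Let $\xi\in(0,1/3)$ be small in terms of $\delta_0$ and $\Delta$. Put $\eta=\xi\chi(\xi)$ and $\zeta=\chi(\eta)$, and take $\delta$ from Lemma 1 with $\epsilon=\eta$. In this proof, implied constants depend only on $\Delta$.

Call the elements of $U$ *variables*, and the elements of the row set $V$ *checks*. Put $Y_u=\sum_i|y_i(u)|^\kappa$. For a check $v$, let $Y_v^*$ be the largest $Y_u$ among its variables. Suppose, for a contradiction, that fewer than $\zeta m$ variables have $Y_u\le R/\zeta^2$.

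*Step 1: almost all checks have least overlap.* Call a check $v$ *good* if $\sum_i|(Xy_i)_v|^\kappa\le R/\zeta$ and all its variables have $Y_u>R/\zeta^2$. All but $O(\zeta m)$ checks are good.

For a good check, let $\Omega_v$ be the overlap of the vectors $(y_i(u))_i$ attached to its variables. Their sum has $\kappa$th power norm at most $\zeta Y_v^*$, so Lemma 3 gives $\Omega_v\ge1-\eta$. Apply (1) to $f(u)=|y_i(u)|^\kappa/Y_u$, with $0/0=0$ and $f=0$ outside $U$, and sum over $i$. We obtain

$$
\sum_{v\text{ good}}\Omega_v\le(1+\eta)|U|.
$$

Since $|V|\ge|U|-\eta m$, only $O\{\eta m/\chi(\xi)\}=O(\xi m)$ good checks have $\Omega_v>1+\chi(\xi)$. Call the other good checks *tight*. All but $O(\xi m)$ checks are tight, and tight checks satisfy (4).

*Step 2: a family of sets with small excess.* For $t>0$, apply (1) to $f(u)=|y_i(u)|^\kappa/\max(Y_u,t)$ and sum over $i$. By the second inequality in (4), a tight check contributes at least $(1-\xi)\min(Y_v^*/t,1)$ to the left side. Hence

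$$
\sum_{v\in V}\min(Y_v^*/t,1)\le\sum_{u\in U}\min(Y_u/t,1)+O(\xi m).
$$

Let $U_x=\{u:Y_u>x\}$, $V_x=\{v:Y_v^*>x\}$ and $D(x)=|V_x|-|U_x|$. The last inequality says that

$$
\frac1t\int_0^tD(x)\,dx\le O(\xi m)\qquad\text{for all }t>0.\tag{6}
$$

Define sets of levels $P_x\subseteq S$ as follows.

- If the variables are levels, put $P_x=U_x$. Then $\operatorname{ex}(P_x)=D(x)$.
- If the variables are cells, put $P_x=V\setminus V_x$. Then $N(P_x)\subseteq U\setminus U_x$ and $|U\setminus U_x|\le|P_x|+D(x)+\eta m$.

In both cases $-\eta m\le\operatorname{ex}(P_x)\le D(x)+\eta m$, and so $D\ge-2\eta m$. By (6), every interval $(t/1.2,t)$ therefore contains a point $x$ at which $D(x)$ and $\operatorname{ex}(P_x)$ are both $O(\xi m)$.

*Step 3: a jump.* The sets $P_x$ are monotone in $x$. Their size is at most $\delta_0m/4$ at one end of $(0,\infty)$ and exceeds $\delta_0m/4$ at the other. Let $t_0>0$ be the point where the size crosses this value. Choose $x_1\in(t_0/1.2,t_0)$ and $x_2\in(t_0,1.2t_0)$ as in Step 2.

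Write $P$ for the larger and $P'$ for the smaller of $P_{x_1}$ and $P_{x_2}$. Then $|P|>\delta_0m/4$. On the other hand, Lemma 2(a) gives $|P'|\le4\operatorname{ex}(P')=O(\xi m)$.

Since $2x_1>(1+\xi)x_2$, the first inequality in (4) has the following consequence:

$$
\text{a tight check with }Y_v^*\le x_2\text{ has at most two variables in }U_{x_1}.\tag{7}
$$

*Step 4: counting degrees.* Let $P$ contain $n_2$ levels of degree two and $n_3$ of higher degree. We show that $n_3=O(\xi m)$.

If the variables are cells, then $P=P_{x_2}$ and $|U\setminus U_{x_1}|\le|P'|+O(\xi m)=O(\xi m)$. By (7), every tight level in $P$ of degree at least three has a neighbour in $U\setminus U_{x_1}$. So $n_3=O(\xi m)$.

If the variables are levels, then $P=U_{x_1}$ and $P'=U_{x_2}$. All but $O(\xi m)$ cells of $N(P)$ are tight and have no neighbour in $P'$. By (7), these cells have at most two neighbours in $P$. Counting edges gives

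$$
2n_2+3n_3\le2|N(P)|+O(\xi m)\le2|P|+O(\xi m),
$$

and again $n_3=O(\xi m)$.

Finally, levels of degree two have disjoint neighbourhoods, so $2n_2\le|N(P)|\le n_2+n_3+O(\xi m)$. Thus $|P|=O(\xi m)$. For small $\xi$ this contradicts $|P|>\delta_0m/4$. ∎

## S4. Two linear algebra lemmas

For a set $W$ of row indices, let $I_W$ consist of the columns of the identity matrix indexed by $W$. A *matching* in a matrix is a set of nonzero entries in distinct rows and distinct columns.

**Lemma 4.** For every $\epsilon>0$ there is $\lambda\ge1$ such that the following holds with high probability. Let $X$ be any submatrix of $A$ or $A^T$, and let $W$ be any set of its rows. Suppose $Z=[X\ \ I_W]$ has a matching of size $\nu$. Then:

- (a) $ZZ^T$ has at least $\nu-\epsilon m$ eigenvalues above $1/\lambda$;
- (b) there is a subspace of $\mathbb R^W$, of dimension at least $\nu-\operatorname{rank}X-\epsilon m$, on which $\operatorname{dist}(z,\operatorname{range}X)^2\ge\|z\|^2/\lambda$.

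*Proof.* Give the nonzero entries of $Z$ independent random signs, obtaining $\tilde Z$. By the Cauchy–Binet formula, $\mathbb E\det(I+\lambda\tilde Z\tilde Z^T)$ is the sum of $\lambda^{|\mathcal M|}$ over all matchings $\mathcal M$. Some signing therefore has determinant at least $\lambda^\nu$.

Both $ZZ^T$ and $\tilde Z\tilde Z^T$ have spectrum in $[0,\Delta^2+1]$. Approximate $\log(1+\lambda x)$ on this interval by a polynomial, with error at most one. Signs affect a closed walk only if its edges contain a cycle. By Lemma 1, the traces of the polynomial at the two matrices differ by $o(m)$, uniformly in $X$, $W$ and the signs. Hence

$$
\log\det(I+\lambda ZZ^T)\ge\nu\log\lambda-3\Delta m .
$$

If $\nu'$ eigenvalues exceed $1/\lambda$, the left side is at most $\nu'\log\lambda+\Delta m\log(\Delta^2+2)$. Taking $\lambda$ large proves (a).

Let $\Pi_W$ be the coordinate projection onto $\mathbb R^W$, and $\Pi$ the orthogonal projection onto $(\operatorname{range}X)^\perp$. We have $ZZ^T=XX^T+\Pi_W$. By (a), $\|\Pi_Wx\|^2\ge\|x\|^2/\lambda$ on a subspace of $(\operatorname{range}X)^\perp$ of dimension at least $\nu-\operatorname{rank}X-\epsilon m$. So $\Pi_W\Pi$ has that many singular values of size at least $\lambda^{-1/2}$. The same holds for its transpose $\Pi\Pi_W$, which proves (b). ∎

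**Lemma 5.** Let $\rho>1$. There is $a\ge1$, depending only on the $d_k$, such that the following holds with high probability. Suppose $\ell\in\mathbb R^p$ is $t$-sparse, $r_0\ge1$ and $t(2r_0)^a\le\delta_0m$. Then $\ell=A^Ty+e$, where $y$ and $e$ are $t(2r_0)^a$-sparse and $\|e\|^2\le2\ell^TQ_{r_0}^{-1}\ell$.

*Proof.* Normalize so that $\ell^TQ_{r_0}^{-1}\ell=1$. Then $\|\ell\|^2\le1+r_0\Delta^2$. Put $P=I-A^TA/\Delta^2$ and

$$
e=P^\nu\ell,\qquad y=\Delta^{-2}\sum_{k=0}^{\nu-1}AP^k\ell,
$$

where $\nu=\lceil C\log(2r_0)\rceil$. Then $\ell=A^Ty+e$. The vectors $P^k\ell$ and $AP^k\ell$, for $k\le\nu$, are supported within graph distance $2\nu+1$ of the support of $\ell$. For a suitable $a$, that neighbourhood has at most $t(2r_0)^a$ vertices.

For $\delta_0m$-sparse $z$, Lemma 2(b) gives

$$
\|(I-AA^T/\Delta^2)z\|^2\le\|z\|^2-\|A^Tz\|^2/\Delta^2\le(1-c_0^2/\Delta^2)\|z\|^2 .
$$

Since $AP^{k+1}\ell=(I-AA^T/\Delta^2)AP^k\ell$, it follows that $r_0\|Ae\|^2\le1$ if $C$ is large enough.

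The spectrum of $P$ lies in $[0,1]$, so $\|e\|^2\le\ell^Te$. By the Cauchy–Schwarz inequality, $\|e\|^4\le e^TQ_{r_0}e\le\|e\|^2+1$. Hence $\|e\|^2\le2$. ∎

## S5. Proofs of Theorems 3 and 2

We use the following case of Theorem 1.1 of Guruswami & Sinop (2012). Suppose finitely many vectors in a Euclidean space have total squared distance at most $\tau$ from some subspace of dimension at most $h$. Then there are at most $2h$ of these vectors from whose span the total squared distance is at most $2\tau$.

*Proof of Theorem 3.* Take $a$ from Lemma 5. Choose $\kappa\in(1,2)$ so that $\beta=2/\kappa-1$ satisfies $a\beta\le\gamma$. Take $\eta,\zeta,\delta$ from Proposition 2, decreasing $\eta$ and $\delta$ so that $\eta<\min(\rho-1,1/2)$ and $\delta\le\delta_0$. The constants $C$ and $c'$ below depend only on $\gamma$ and the $d_k$, and may change from line to line.

Number the coordinates so that the $i$th column $\ell_i$ of $L$ is supported on $\{1,\dots,i\}$. Then $x^TMx=\sum_i(\ell_i^Tx)^2$. The claim is invariant under scaling $M$, so assume $\operatorname{tr}_{\mathcal H}(M\mid\Gamma)=m$.

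*Step 1: cutting the ordering.* We choose $t$, and put $B=\{1,\dots,t\}$ and $F=\{t+1,\dots,p\}$.

If $\Gamma=Q_r$, put $\eta_1=\eta/(2\Delta)$, and let $F$ be the longest terminal segment such that

$$
|N(S')|\ge(1+\eta_1)|S'|\qquad\text{for all }S'\subseteq F.\tag{8}
$$

Since $p>m$, we have $t\ge1$, and some subset of $F\cup\{t\}$ violates (8). By Lemma 2(a), this subset has more than $\delta_0m$ elements. Removing $t$ from it leaves a set $S\subseteq F$ with $|S|\ge\delta_0m/2$ and $\operatorname{ex}(S)\le\eta_1p+1\le\eta m$.

If $\Gamma=Q_r^{-1}$, let $B$ be the longest initial segment all of whose subsets have excess at least $-\eta m$. Since $\eta<\rho-1$, we have $t<p$. So some $S'\subseteq B$ has $\operatorname{ex}(S')\le-\eta m+1$, and

$$
\operatorname{rank}A_B\le|N(S')|+|B\setminus S'|\le t-\eta m+1.\tag{9}
$$

*Step 2: removing the low-rank part.* Put $c_1=\eta\zeta/(8\Delta)$ and $\epsilon_1=c_1/(4\Delta)$. Let $\mathcal I$ be the set of $i\in B$ for which $\ell_i$ is $(s/\epsilon_1)$-sparse. Then $|B\setminus\mathcal I|\le\epsilon_1p\le c_1m/4$.

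Equip $\mathbb R^p$ with the norm $\|\ell\|_*=(\ell^T\Gamma^{-1}\ell)^{1/2}$. In this norm, the squared distance from $\ell_i$ to the Euclidean orthogonal complement of $\mathcal H$ is $\sup_{x\in\mathcal H}(\ell_i^Tx)^2/x^T\Gamma x$. These squared distances sum to $\operatorname{tr}_{\mathcal H}(M\mid\Gamma)=m$.

The result of Guruswami & Sinop therefore gives a set $J\subseteq\mathcal I$ with $|J|\le2h$, and vectors

$$
\ell_i'\in\ell_i+\operatorname{span}\{\ell_j:j\in J\}\quad(i\in\mathcal I),\qquad\sum_{i\in\mathcal I}\|\ell_i'\|_*^2\le2m.\tag{10}
$$

Each $\ell_i'$ is supported on $B$ and is $(3sh/\epsilon_1)$-sparse. Put $\sigma=(3sh/\epsilon_1)(2r_0)^a$. If the constant $c$ in the theorem is small enough, then $\sigma\le\delta m$ and $3h\le c_1m/4$.

By Hölder's inequality, any collection of at most $p$ vectors $e_i$ that are $\Delta\sigma$-sparse satisfies

$$
\sum_i\|e_i\|_\kappa^\kappa\le Cm\Big(\frac{\sigma^\beta}{m}\sum_i\|e_i\|^2\Big)^{\kappa/2}.\tag{11}
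$$

*Step 3: test vectors.* Put $\psi=r$ if $\Gamma=Q_r$, and $\psi=1$ otherwise. We construct a Euclidean space $\mathcal Z$ of dimension at least $c_1m$, and a linear map $v:\mathcal Z\to\mathbb R^p$, with two properties:

- **(A)** $x^T\Gamma x\ge c'\psi\|z\|^2$ whenever $x$ agrees with $v(z)$ on $B$;
- **(B)** the quadratic form $z\mapsto\sum_{i\in\mathcal I}\{\ell_i'^Tv(z)\}^2$ has trace at most $Cm\psi\sigma^\beta/r_0$.

*The case $\Gamma=Q_r$.* We have $Q_{r_0}^{-1}\preceq(r/r_0)Q_r^{-1}$. By Lemma 5 and (10), we can write $\ell_i'=A^Ty_i+e_i$, where $y_i$ and $e_i$ are $\sigma$-sparse and $\sum_i\|e_i\|^2\le4mr/r_0$.

Since $\ell_i'$ vanishes on $F$, we have $A^Ty_i=-e_i$ on the set $S$ from Step 1. Apply Proposition 2 to the transposed submatrix and to the restrictions of the $y_i$ to $N(S)$, using (11) to bound the residuals. We obtain a set $W$ of at least $\zeta m$ cells such that

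$$
\sum_iy_i(j)^2\le\Big\{\sum_i|y_i(j)|^\kappa\Big\}^{2/\kappa}\le C\sigma^\beta r/r_0\qquad(j\in W).
$$

By (8), every $S'\subseteq F$ satisfies $|S'|-|N(S')\setminus W|\le|W|/(1+\eta_1)$. The defect form of Hall's theorem therefore matches all but $|W|/(1+\eta_1)$ levels of $F$ to cells outside $W$. So $[A_F\ \ I_W]$ has a matching of size at least $|F|+\eta_1\zeta m/2=|F|+2c_1m$.

In addition, $A$ has a matching that covers all cells, because every set $T$ of cells satisfies $|N(T)|\ge\sum_g|N(g)\cap T|/\deg(g)=\rho|T|$.

Use Lemma 4 with $\epsilon=c_1/2$, applying part (b) to $[A_F\ \ I_W]$ and part (a) to $A$. Intersecting the resulting subspaces gives $\mathcal Z\subseteq\mathbb R^W$ of dimension at least $c_1m$. Let $v(z)=A^+z$, where $A^+$ is the pseudoinverse. For $z\in\mathcal Z$,

$$
Av(z)=z,\qquad\|v(z)\|^2\le\lambda\|z\|^2,\qquad\operatorname{dist}(z,\operatorname{range}A_F)^2\ge\|z\|^2/\lambda .
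$$

If $x$ agrees with $v(z)$ on $B$, then $Ax-z\in\operatorname{range}A_F$. Hence $x^TQ_rx\ge r\|z\|^2/\lambda$, which is (A). Also $\ell_i'^Tv(z)=y_i^Tz+e_i^Tv(z)$. The trace in (B) is therefore at most

$$
2\sum_i\Big\{\sum_{j\in W}y_i(j)^2+\lambda\|e_i\|^2\Big\}\le Cm\sigma^\beta r/r_0 .
$$

*The case $\Gamma=Q_r^{-1}$.* Now (10) gives $\sum_i\|A\ell_i'\|^2\le2m/r_0$. By (11), $\sum_i\|A\ell_i'\|_\kappa^\kappa\le R_0m$, where $R_0=C(\sigma^\beta/r_0)^{\kappa/2}$.

Put $Y_g=\sum_i|\ell_i'(g)|^\kappa$ and $R_k=(4\Delta^3/\zeta^2)^kR_0$. By the pigeonhole principle, there is $k\le\Delta/\zeta$ such that fewer than $\zeta m$ levels have $R_k<Y_g\le R_{k+1}$. Let $S=\{g\in B:Y_g>R_k\}$, and let $y_i$ be the restriction of $\ell_i'$ to $S$. Then

$$
\sum_i\|A_Sy_i\|_\kappa^\kappa\le2R_0m+2\Delta^2pR_k\le4\Delta^3R_km .
$$

If $|S|\ge\delta_0m/2$, Proposition 2 would give at least $\zeta m$ levels of $S$ with $Y_g\le R_{k+1}$, contrary to the choice of $k$. So $|S|<\delta_0m/2$. By Lemma 2(a) and Hall's theorem, $S$ can be matched into the cells.

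Put $W=B\setminus S$. Then $[A_B^T\ \ I_W]$ has a matching of size $t$. By (9) and Lemma 4(b) with $\epsilon=\eta/4$, there is a subspace $\mathcal Z\subseteq\mathbb R^W$, of dimension at least $\eta m/2\ge c_1m$, on which the projection $z'$ of $z$ onto $\ker A_B$ satisfies $\|z'\|^2\ge\|z\|^2/\lambda$.

Extend $z$ and $z'$ by zero, and take $v(z)=z$. If $x$ agrees with $z$ on $B$, then

$$
x^TQ_r^{-1}x\ge\frac{(x^Tz')^2}{z'^TQ_rz'}=\|z'\|^2\ge\|z\|^2/\lambda,
$$

which is (A). The trace in (B) is at most $\sum_{g\in W}\sum_i\ell_i'(g)^2\le pR_k^{2/\kappa}\le Cm\sigma^\beta/r_0$.

*Step 4: conclusion.* Because $L$ is triangular and nonsingular, each $z\in\mathcal Z$ determines a unique vector $x(z)$ that agrees with $v(z)$ on $B$ and satisfies $\ell_i^Tx(z)=0$ for all $i\in F$. The map $z\mapsto x(z)$ is linear, and it is injective by (A).

Impose the further conditions that $x(z)\in\mathcal H$ and that $\ell_i^Tx(z)=0$ for $i\in J\cup(B\setminus\mathcal I)$. These are at most $3h+c_1m/4\le c_1m/2$ linear conditions. The remaining vectors $x(z)$ form a subspace $\mathcal X\subseteq\mathcal H$ of dimension at least $c_1m/2$. On this subspace,

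$$
x(z)^TMx(z)=\sum_{i\in\mathcal I}\{\ell_i'^Tv(z)\}^2 .
$$

By (A) and (B), $\operatorname{tr}_{\mathcal X}(M\mid\Gamma)\le Cm\sigma^\beta/r_0$. Applying the Cauchy–Schwarz inequality to the generalized eigenvalues on $\mathcal X$ gives

$$
\operatorname{tr}_{\mathcal H}(\Gamma\mid M)\ge\operatorname{tr}_{\mathcal X}(\Gamma\mid M)\ge\frac{(\dim\mathcal X)^2}{\operatorname{tr}_{\mathcal X}(M\mid\Gamma)}\ge c'mr_0\sigma^{-\beta}.
$$

Finally, $\sigma^\beta\le C(shr_0)^\gamma$, $\operatorname{tr}_{\mathcal H}(M\mid\Gamma)=m$ and $p=\rho m$. The theorem follows. ∎

*Proof of Theorem 2.* Let $M_0=L_0L_0^T+E$ be whichever of $\operatorname{cov}_q(\theta)^{-1}$ and $\operatorname{cov}_q(\theta)$ is structured. Let $(\Gamma_0,\Gamma)$ be $(Q,Q_r)$ in the first case and $(Q^{-1},Q_r^{-1})$ in the second. Then

$$
(p+1)^2\,\mathrm{Disp}(q\|\pi)=\operatorname{tr}_{\mathbb R^{p+1}}(M_0\mid\Gamma_0)\,\operatorname{tr}_{\mathbb R^{p+1}}(\Gamma_0\mid M_0).
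$$

Identify $\mathbb R^p$ with the vectors whose intercept coordinate is zero. The block $Q_{\alpha\alpha}$ lies between $Q_r/b$ and $bQ_r$. The block $(Q^{-1})_{\alpha\alpha}$ equals $(Q_{\alpha\alpha})^{-1}$ plus a matrix of rank one.

Let $\mathcal H\subseteq\mathbb R^p$ consist of the vectors that are annihilated by $E$ and by this rank-one matrix, and are orthogonal to the intercept column of $L_0$. Its codimension is at most $h+2$. Let $L$ be $L_0$ with the row and column of the intercept deleted. It is triangular and nonsingular, with at most $2sp$ nonzero entries.

On $\mathcal H$, the quadratic form of $M_0$ equals that of $LL^T$, and the quadratic form of $\Gamma_0$ is within a factor $b$ of that of $\Gamma$. By monotonicity of the traces,

$$
(p+1)^2\,\mathrm{Disp}(q\|\pi)\ge b^{-2}\operatorname{tr}_{\mathcal H}(LL^T\mid\Gamma)\,\operatorname{tr}_{\mathcal H}(\Gamma\mid LL^T).
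$$

Theorem 3, with $2s$ and $h+2$ in place of $s$ and $h$, completes the proof. ∎
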